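# Exact Bounds on MSW Effects in Vacuum Oscillations and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the mass composition of a neutrino leaving a star, valid for any number of flavors and any masses and mixings. For every monotonically falling density, matter moves the $\nu_e$ flux only from lighter to heavier mass eigenstates, and each matter eigenstate stays on its level at least as often as it would at a sharp edge. We determine all linear inequalities of this kind. They are strict for continuous profiles, so the inequivalence of $\theta$ and $\pi/2-\theta$, and its multiflavor analogue, hold at every $\Delta m^2$. For small splittings we give the multiflavor correction to the vacuum formula, with a proved error bound that is independent of the baseline.

**1.** Vacuum oscillations no longer compete as the explanation of the solar neutrino deficit [1], but solar data are still used to search for very small mass splittings [2]. The underlying question also arises for any source with a steep edge: how does the state that leaves the source differ from the flavor state that was produced?

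Friedland [3] showed that for the Sun the difference matters already at $\Delta m^2\sim10^{-10}$–$10^{-9}$ eV$^2$. For two flavors, with $k=\Delta m^2/2E$, he expanded the solution for an exponential profile [4] and obtained

$$
P_{ee}=1-\Big(1+\frac{\gamma}{4}\cos2\theta\Big)\sin^22\theta\,\sin^2\frac{kL}{2}+O(\gamma^2),\qquad \gamma=2\pi r_0k, \tag{1}
$$

with a fitted scale height $r_0$. The correction distinguishes $\theta$ from $\pi/2-\theta$.

This regime became known as quasi-vacuum [5]. Lisi *et al.* [6] computed $r_0$ and the solar phase perturbatively for a general two-flavor profile, and tested their prescriptions numerically. Ref. [7] noted that the two-flavor crossing probability in a monotonic profile does not exceed its value at a sharp edge. For more flavors there are exact solutions for the exponential profile [8,9].

Two general results on driven quantum systems also apply. A monotonic quench shifts the *mean* final energy in a definite direction [10]. The loss from an instantaneous eigenstate is bounded by the length of the path that this eigenstate traces [11,12]. Neither fixes the direction in which probability moves among three or more levels.

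This letter fixes that direction, without expanding in any parameter. The main results are the sum rule (9), the inequalities (10)–(13), and the proof that no further linear inequality of this type exists. We then extend Eq. (1) to $N$ flavors and bound its remainder. To our knowledge the sum rule and the inequalities are new for $N\ge3$, and the remainder bound is new for $N=2$ as well.

**2.** Consider $N$ species, all of which except $\nu_e$ feel the same potential. This covers the three active flavors, and also a $\nu_e$ mixed only with sterile states. The evolution equation is

$$
i\psi'=H(V(x))\,\psi,\qquad H(V)=K+V|e\rangle\langle e| .
$$

Here $K|i\rangle=k_i|i\rangle$ with $k_i=m_i^2/2E$. We take $k_1<\dots<k_N$ and $w_i\equiv|U_{ei}|^2>0$. This loses no generality, since mass eigenstates orthogonal to $\nu_e$ decouple.

The neutrino starts at $x_0$. We call a profile *falling* if $V$ is finite and nonincreasing for $x\ge x_0$ and vanishes for $x>R$. Jumps are allowed. We want the final mass fractions $p_i=|\langle i|\psi(R)\rangle|^2$.

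For $V>0$ the eigenvalues of $H(V)$ solve

$$
G(\lambda)\equiv\sum_i\frac{w_i}{\lambda-k_i}=\frac1V , \tag{2}
$$

and the eigenvectors are proportional to $(K-\lambda)^{-1}|e\rangle$. The function $G$ decreases between its poles, so it has one zero $\mu_a$ in each interval $(k_a,k_{a+1})$, and

$$
k_a<\lambda_a(V)<\mu_a<k_{a+1}\quad(a<N),\qquad \lambda_N(V)>k_N. \tag{3}
$$

As $V\to\infty$, $\lambda_a\to\mu_a$ for $a<N$, while $\lambda_N\to\infty$ and its eigenvector tends to $|e\rangle$.

Fix a reference potential $V_*>0$ with $V_*\ge V(x_0)$. From now on $\lambda_a$ and $|a_*\rangle$ denote the eigenvalues and orthonormal eigenvectors at $V_*$. We take $\psi(x_0)=|n_*\rangle$ and treat two cases together.

* **(A)** $V_*=\infty$ and $n=N$. The initial state is exactly $\nu_e$, produced at *any* density, and $\lambda_a=\mu_a$ for $a<N$.
* **(B)** $V_*$ is finite and $n$ is arbitrary. The initial state is a matter eigenstate, and the $p_i$ are the level crossing probabilities.

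If the density dropped to zero at once, the fractions would be $s_i=|\langle i|n_*\rangle|^2$. In case (A) these are the vacuum values $w_i$.

For finite $\lambda_a$ let $|\phi_a\rangle=(K-\lambda_a)^{-1}|e\rangle$, which is proportional to $|a_*\rangle$. Eq. (2) gives $\langle e|\phi_a\rangle=-1/V_*$, and hence

$$
(H(V)-\lambda_a)|\phi_a\rangle=(1-V/V_*)|e\rangle . \tag{4}
$$

For $0\le V<V_*$ it follows that

$$
(H(V)-\lambda_a)^{-1}=(K-\lambda_a)^{-1}-g(V)|\phi_a\rangle\langle\phi_a|,\qquad g(V)=\frac{V}{1-V/V_*}, \tag{5}
$$

as one checks by multiplying by $H(V)-\lambda_a$. This is the Sherman–Morrison formula. In case (A), $g=V$. Commuting operators that are linear in $V$ are known from the integrability of the Demkov–Osherov model [13]. What we use here is that the operator (5) commutes with $H(V)$ and is also *monotonic* in $V$, because $g$ increases.

For $a\ne n$ define

$$
T_a(x)=\langle\psi(x)|\,(H(V(x))-\lambda_a)^{-1}|\psi(x)\rangle .
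$$

The evolution of $\psi$ contributes to $dT_a$ only a commutator with $H$, which vanishes. Therefore

$$
dT_a=-|\langle\phi_a|\psi\rangle|^2\,dg(V(x)). \tag{6}
$$

Since $\psi$ is Lipschitz continuous, Eq. (6) holds in the Stieltjes sense, including at jumps of $V$.

The initial value needs care, since $g$ diverges at a finite $V_*$. Let $x_1=\inf\{x\ge x_0:V(x)<V_*\}$. Up to $x_1$ the state only acquires a phase, so $\langle\phi_a|\psi(x_1)\rangle=0$. By Eq. (4),

$$
i\frac{d}{dx}\langle\phi_a|\psi\rangle=\lambda_a\langle\phi_a|\psi\rangle+(1-V/V_*)\langle e|\psi\rangle . \tag{7}
$$

Since $V$ is nonincreasing, this gives $|\langle\phi_a|\psi(x)\rangle|\le(x-x_1)(1-V(x)/V_*)$. Thus $g|\langle\phi_a|\psi\rangle|^2\le V(x_0)(x-x_1)^2$, which tends to zero as $x\to x_1$.

By Eq. (5), $T_a$ therefore starts at $\sum_is_i/(k_i-\lambda_a)$. Outside the star it equals $\sum_ip_i/(k_i-\lambda_a)$. Integrating Eq. (6), we find

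$$
\sum_i\frac{p_i-s_i}{k_i-\lambda_a}=\|\phi_a\|^2\,\tau_a,\qquad
\tau_a\equiv\int_{x>x_1}|\langle a_*|\psi(x)\rangle|^2\,(-dg)\ \ge0 . \tag{8}
$$

These $N-1$ equations and $\sum_i(p_i-s_i)=0$ are linearly independent. Indeed, a nonzero function $c_0+\sum_{a\ne n}c_a/(z-\lambda_a)$ cannot vanish at all $N$ points $k_i$. Their unique solution is the sum rule

$$
\boxed{\;p_i=s_i+\sum_{a\ne n}\tau_a\,d^{\,a}_i,\qquad
d^{\,a}_i=\frac{w_i}{k_i-\lambda_a}-\frac{w_i}{k_i-\lambda_n},\qquad \tau_a\ge0 .\;} \tag{9}
$$

The second term of $d^{\,a}_i$ is absent in case (A). To verify Eq. (9), note that $\sum_id^{\,a}_i=0$ by Eq. (2). Also, for $b\ne n$, the orthogonality of the eigenvectors gives $\sum_id^{\,a}_i/(k_i-\lambda_b)=\delta_{ab}\|\phi_a\|^2$.

The shape of the profile enters Eq. (9) only through $N-1$ nonnegative numbers. Every falling profile thus obeys

$$
\sum_i\frac{p_i-s_i}{k_i-\lambda_a}\ge0\qquad\text{for all }a\ne n . \tag{10}
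$$

*If $V$ is continuous and $V(x_0)>0$, every $\tau_a$ is strictly positive.* To see this, let $S$ be the part of the support of $dV$ that lies in $x>x_1$. By continuity, $S$ is nonempty and has no isolated points, and $\psi$ is continuously differentiable. Any component of $\psi$ that vanishes on $S$ therefore has vanishing derivative on $S$.

Suppose that $\tau_a=0$. Then $\langle\phi_a|\psi\rangle=0$ on $S$, and Eq. (7) gives $\langle e|\psi\rangle=0$ on $S$. Hence $i\psi'=K\psi$ on $S$, and by induction $\langle e|K^j|\psi\rangle=0$ on $S$ for all $j$. The vectors $K^j|e\rangle$ span the whole space, because the $k_i$ are distinct and the $w_i$ are nonzero. This forces $\psi=0$, a contradiction.

**3.** To see what the sum rule says about the flow of probability, list the mass eigenstates in the cyclic order

$$
n+1,\ \dots,\ N,\ 1,\ \dots,\ n .
$$

The interlacing (3) fixes the signs of the $d^{\,a}_i$. For $a<n$ they are positive when $a<i\le n$ and negative otherwise. For $a>n$ they are negative when $n<i\le a$ and positive otherwise. In both cases the entries along the list are negative up to and including $i=a$, and positive afterwards.

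The entries sum to zero, so all their proper partial sums are negative. Hence *the total probability in any initial segment of the list is at most its sharp-edge value.*

For a neutrino produced as $\nu_e$ this reads

$$
\sum_{i\le j}p_i\ \le\ \sum_{i\le j}|U_{ei}|^2,\qquad j=1,\dots,N-1 . \tag{11}
$$

Matter can therefore only raise the mean of any increasing function of the neutrino mass. The energy argument of Ref. [10] gives this for the single function $m^2$.

Eq. (9) also ties the two ends of the spectrum together. In case (A) it gives $p_N/w_N-1=\sum_a\tau_a/(k_N-\mu_a)$ and $1-p_1/w_1=\sum_a\tau_a/(\mu_a-k_1)$. Comparing these term by term, we find, whenever $p\ne w$,

$$
\frac{\mu_1-k_1}{k_N-\mu_1}\ \le\ \frac{p_N/w_N-1}{1-p_1/w_1}\ \le\ \frac{\mu_{N-1}-k_1}{k_N-\mu_{N-1}} . \tag{12}
$$

For a matter eigenstate, the segment that omits only the last entry gives

$$
P(n_*\to n)\ \ge\ |\langle n|n_*\rangle|^2\qquad\text{for every level } n . \tag{13}
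$$

For $N=2$ this is the observation of Ref. [7]. The path-length arguments [11,12] give $P(n_*\to n)\ge\cos^2\ell$ for $\ell\le\pi/2$, where $\ell$ is the Fubini–Study length of the path of the $n$th eigenvector. Eq. (13) replaces this length by the distance between the endpoints. For $N\ge3$ the distance is strictly smaller: any three of the vectors $(K-\lambda)^{-1}|e\rangle$ are linearly independent, so the path is not a geodesic.

We now return to the asymmetry found in Ref. [3]. For two flavors $\mu_1=k_1+k\cos^2\theta$, and Eq. (9) becomes

$$
p_1=\cos^2\theta-\frac{\tau(\theta)}{k},\qquad \tau(\theta)=\int\big[1-P_{ee}(x)\big]\,(-dV).
$$

The survival probability averaged over the baseline is $\bar P=\sum_iw_ip_i$. It satisfies exactly

$$
\bar P(\tfrac\pi2-\theta)-\bar P(\theta)=\frac{\cos2\theta}{k}\,\big[\tau(\theta)+\tau(\tfrac\pi2-\theta)\big]. \tag{14}
$$

For $0<\theta<\pi/4$ and any nonzero continuous falling profile, the right-hand side is positive. The asymmetry cannot vanish or change sign at any $\Delta m^2/E$.

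For $N$ flavors the corresponding vacuum symmetry is the reversal $k_i\to-k_i$ at fixed $w_i$. By the strict form of Eq. (11), the state that is lightest before the reversal is depleted, and after the reversal it is enhanced. The two mass compositions are never the same.

Could there be other linear bounds that become equalities at a sharp edge? There are none. *For real numbers $F_i$, the inequality $\sum_iF_ip_i\ge\sum_iF_is_i$ holds for all falling profiles if and only if*

$$
\sum_iF_i\,d^{\,a}_i\ge0\qquad\text{for all }a\ne n . \tag{15}
$$

Equivalently, $F_i=c_0+\sum_{a\ne n}c_a/(k_i-\lambda_a)$ with all $c_a\ge0$ for $a\neq n$, so that the inequality is a nonnegative combination of those in Eq. (10).

Sufficiency follows from Eq. (9). For necessity, it is enough to construct, for each $b\ne n$, profiles with $\tau_b>0$ and all other ratios $\tau_a/\tau_b$ arbitrarily small. Take a slab of constant potential $v<V_*$ and thickness $t$. Only its edge contributes to Eq. (8), so

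$$
\tau_a=g(v)\,|\langle a_*|e^{-iH(v)t}|n_*\rangle|^2 .
$$

We first show that the $\lambda_a(v)$ are rationally independent for all but countably many $v$. They are real analytic in $v>0$, so it suffices to exclude an identity $\sum_ar_a\lambda_a(v)\equiv0$ with integers $r_a$ not all zero.

The $\lambda_a(v)$ are the $N$ branches of the inverse of the degree-$N$ rational function $1/G$. Analytic continuation in $v$ permutes them transitively, because the Riemann sphere with finitely many points removed is connected. Any such identity can thus be continued to one in which $\lambda_N$ has a nonzero coefficient. That is impossible, since $\lambda_N$ alone is unbounded as $v\to\infty$.

Choose $v$ with rationally independent eigenvalues, and let $|b_v\rangle$ be the $b$th eigenvector of $H(v)$. By Kronecker's theorem, $t$ can be chosen so that $e^{-iH(v)t}$ is arbitrarily close to $1-2|b_v\rangle\langle b_v|$. Each $\tau_a$ is then arbitrarily close to

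$$
4g(v)\,|\langle b_v|n_*\rangle|^2\,|\langle a_*|b_v\rangle|^2 .
$$

The common factor $\langle b_v|n_*\rangle$ is nonzero. In case (A) it equals $\langle b_v|e\rangle$, and no eigenvector at finite potential is orthogonal to $|e\rangle$. In case (B),

$$
[\lambda_n-\lambda_b(v)]\langle b_v|n_*\rangle=(V_*-v)\langle b_v|e\rangle\langle e|n_*\rangle\ne0 .
$$

Finally, $|\langle a_*|b_v\rangle|^2\to\delta_{ab}$ as $v\to V_*$. This completes the proof of the criterion (15). It also shows that both limits in Eq. (12) are the best possible.

As an example, take the three known neutrinos and the observable $\bar P$. In the normal ordering $w_1>w_2>w_3$. Eq. (11) then shows that no falling profile raises $\bar P$ above its vacuum value $\sum_iw_i^2$. In the inverted ordering the lightest state, which we label 1, has the smallest $w_i$. Then $\sum_iw_id^{\,1}_i=\sum_{i>1}(w_i-w_1)d^{\,1}_i>0$, and some falling profile does raise $\bar P$.

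**4.** The sum rule gives the direction of the matter effect. We next find its size in the quasi-vacuum regime, for an initial $\nu_e$. This part does not require $V$ to be monotonic. Define

$$
\bar k=\sum_iw_ik_i,\qquad D=K-\bar k,\qquad M_j=\sum_iw_i(k_i-\bar k)^j .
$$

Up to an overall phase, $\psi$ evolves with $\hat H=D-V(1-|e\rangle\langle e|)$. We compare it with

$$
\chi(x)=\big[1+\eta(x)D\big]|e\rangle,\qquad
\eta(x)=-i\int_{x_0}^x dy\,\exp\Big(i\int_y^xV\Big).
$$

Using $i\eta'=1-V\eta$ and $\langle e|D|e\rangle=0$, one finds

$$
i\chi'-\hat H\chi=-\eta\,D^2|e\rangle .
$$

The evolution is unitary and $\chi(x_0)=\psi(x_0)$. Duhamel's formula therefore gives

$$
\|\chi(R)-\psi(R)\|\le\varepsilon\equiv\sqrt{M_4}\int_{x_0}^R|\eta(x)|\,dx . \tag{16}
$$

Since $\|\chi\|\ge1$, the sine of the angle between $\chi$ and $\psi$ is at most $\varepsilon$. This sine is the trace distance between the normalized states. It bounds the difference of any two corresponding probabilities, and it is unchanged by propagation in vacuum.

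Write $I=i\eta(R)=B+iA$, which is the integral introduced for two flavors in Ref. [6]. For every flavor $\alpha$ and every $L\ge R$ we obtain

$$
\left|\,P_{e\alpha}(L)-\frac{\Big|\sum_iU_{\alpha i}U_{ei}^*\,\big[1-iI(k_i-\bar k)\big]\,e^{-ik_i(L-R)}\Big|^2}{1+M_2|I|^2}\,\right|\le\varepsilon . \tag{17}
$$

The error is of second order in the splittings. Now use

$$
1-iI(k_i-\bar k)=[1+A(k_i-\bar k)]\,e^{-iB(k_i-\bar k)}+O(k^2),
$$

where $k=k_N-k_1$. Together with $M_1=0$, this gives, uniformly in $L$,

$$
P_{ee}=1-4\sum_{i<j}w_iw_j\big[1+A(k_i+k_j-2\bar k)\big]\sin^2\frac{(k_j-k_i)(L-R+B)}{2}+O(k^2). \tag{18}
$$

A single complex length thus describes the star at first order, for any number of flavors. For $N=2$ we have $k_1+k_2-2\bar k=k\cos2\theta$, and we recover the first-order result of Ref. [6]. An infinite exponential profile has $A=\pi r_0/2$, which gives Eq. (1) with the baseline measured from $R-B$.

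To illustrate the size of $\varepsilon$, take the power-law model of the convective zone from Ref. [6],

$$
VR=\beta q\,\zeta^{\beta-1},\qquad \zeta=1-x/R,\qquad \beta=2.8,\quad q=135,
$$

continued to infinite depth. Change the integration variable in $\eta$ to the phase, and rotate the contour to the positive imaginary axis. This gives

$$
|\eta|\le\frac{R}{\beta q}\int_0^\infty\frac{e^{-u}\,du}{|\zeta^\beta+iu/q|^{1-1/\beta}}\le\min\Big(\frac1V,\,|I|\Big),
$$

where $I=Rq^{-1/\beta}\,\Gamma(1+1/\beta)\,e^{i\pi/2\beta}\simeq(0.13+0.082\,i)R$. A finite starting depth adds at most $(R-x_0)/V(x_0)$ to the integral in Eq. (16), and this vanishes in the limit because $\beta>2$.

The two bounds on $|\eta|$ cross at $\zeta_c\simeq0.104$, so

$$
\int|\eta|\,dx\le\frac{\beta-1}{\beta-2}\,\zeta_cR\,|I|<0.037R^2 .
$$

For two flavors $M_4=k^4w_1w_2(1-3w_1w_2)\le k^4/12$. Hence $\varepsilon<0.011\,(kR)^2$ at every mixing angle.

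At $\Delta m^2/E=3\times10^{-10}$ eV$^2$/MeV one has $kR_\odot\simeq0.53$. For maximal mixing the state $\chi$ then gives $p_1=0.478\pm0.003$, against the vacuum value $0.5$. Within this model profile, the quoted uncertainty is a bound on all higher orders.

**5.** The argument of part 2 extends to several related situations. For antineutrinos, $-H$ has the same form with $K\to-K$. The overall sign of $H$ plays no role in the proof, so Eq. (11) is reversed. A nonzero final potential $V_f$ is handled by replacing $K$ with $H(V_f)$. A rising profile is handled by writing $H=H(V_f)-(V_f-V)|e\rangle\langle e|$. Eq. (13) therefore holds for any monotonic change of the potential.

Neither of the two assumptions behind the inequalities can be dropped.

* *Monotonicity.* Let a $\nu_e$ travel a distance $h$ in vacuum and then cross a very thin layer with $\int V\,dx=3\pi/2$. Then $A\simeq-h$. For small $k$, part 4 gives $p_1-w_1=-2Akw_1w_2+O(k^2)>0$, contrary to Eq. (11). In the Sun the inequalities thus apply to outward trajectories, while Eq. (17) applies to all trajectories.

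* *Only two distinct potentials.* Take $H=k(S_x\sin2\theta-S_z\cos2\theta)+VS_z$ for spin 1, which has three distinct potentials. The middle level survives with probability $(1-2P_c)^2$, where $P_c$ is the crossing probability of the same Hamiltonian for spin 1/2. For $\theta<\pi/4$ and a large initial potential, a sharp edge has $P_c>1/2$. Stretching a smooth edge takes $P_c$ continuously to zero. On the way the survival probability vanishes, contrary to Eq. (13).

Schemes in which $\nu_e$ mixes with both active and sterile states, such as the pseudo-Dirac case of Ref. [2], are therefore not covered in full. We have also not determined the nonlinear boundary of the set of attainable $p_i$.

In summary, for any falling profile the mass composition of the outgoing neutrino lies in the cone (9), whose apex is the sharp-edge result. No smaller closed convex cone with that apex contains all the outcomes, and continuous profiles lie strictly inside it. The $\cos2\theta$ term of Eq. (1) is the two-flavor, first-order form of this statement. For small splittings, Eq. (17) gives the size of the effect with a controlled error.
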